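# Resonant Standard Model-like di-Higgs Production at Photon-Photon Colliders in the I(1+2)HDM Type-I

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\gamma\gamma\to hh$ in the Inert Doublet Model with two Active Doublets, the I(1+2)HDM. The largest enhancement reported so far in this model is a factor $\approx50$ over the Standard Model (SM), with benchmark cross sections up to 12.77 fb. We obtain much larger rates when the inert charged scalar $\chi^\pm$ couples mainly to the heavy CP-even state $H$ and has a mass just above $m_H/2$. We construct an explicit family of such points, with an SM-like $h$, perturbative unitarity, an absolutely stable tree-level vacuum and no tree-level Dark Matter (DM) scattering off nuclei. At leading order, the unpolarized cross section reaches 19 pb at $\sqrt s=270$ GeV, over $3\times10^4$ times the SM value. Averaged over an energy window of 10% full width, it is still 73 fb, over 140 times the SM value, and the continuum cannot cancel it. One member of the family obeys the coupling assumptions and scan ranges of the earlier analysis and peaks at 1.3 pb.

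## 1 Introduction

Since the discovery of the 125 GeV Higgs boson $h$ at the Large Hadron Collider (LHC) [1], its couplings to gauge bosons and fermions have been found to agree with the SM. Much less is known about the scalar potential, which may contain further doublets and a DM candidate. Photon-photon colliders based on Compton back-scattering [2] can probe it through Higgs pair production. Recent designs with X-ray lasers have narrow luminosity spectra [3], and running near 280 GeV has been proposed for measuring the $hhh$ coupling [4].

The process $\gamma\gamma\to hh$ starts at one loop. Its SM cross section [5] has a maximum of about 0.5 fb [6]. Larger rates occur in 2-Higgs Doublet Models (2HDMs) [7–9]. In particular, Ref. [8] found about 0.2 pb at the $H^+H^-$ threshold and 0.1 pb on the $H$ resonance, for parameters chosen before the Higgs discovery.

The closest work to ours is that of Arhrib, Hmissou, Moretti and Rahili [10]. They studied the I(1+2)HDM [11] with LHC constraints and found enhancements up to $\approx50$. The largest cross section among their Benchmark Points (BPs) is 12.77 fb. It is driven by box graphs with a large $h\chi^+\chi^-$ coupling. They expected the $H$ resonance to be modest, because the $Hhh$ coupling is proportional to the small $\cos(\beta-\alpha)$.

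In this paper, we show that the resonance can give a far larger effect, for three reasons.

- The $HWW$ and $HZZ$ couplings carry the same small factor as $Hhh$, so it largely cancels in the Branching Ratio (BR) of $H\to hh$.
- If the inert doublet couples differently to the two active ones, $H\chi^+\chi^-$ can be large while $h\chi^+\chi^-$ stays small.
- An inert charged scalar can lie near $m_H/2$, where its loop is largest, without opening any decay of $H$. An active one cannot.

Several ingredients are known. Resonant $\gamma\gamma\to hh$ production appears in Refs. [6, 8]. Inert loops were used to enhance $H\to\gamma\gamma$ in Ref. [12], threshold enhancement of diphoton resonances was studied in Ref. [13], and unequal active-inert couplings were considered in Ref. [14]. Our contribution is a region of the I(1+2)HDM in which these effects act together, the check of its viability, and the resulting rates. All our numbers follow from closed formulas and quoted inputs; no scan or numerical code was used.

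Section 2 defines the region and discusses its constraints and couplings. Section 3 derives the cross section and compares it with earlier results. Section 4 summarizes.

## 2 The I(1+2)HDM Framework

### 2.1 Model Setup

The model has two active doublets $\Phi_{1,2}$ and one doublet $\eta$ that is odd under an exact $\mathbf Z_2$ symmetry:

$$
\Phi_i=\begin{pmatrix}\phi_i^+\\ (v_i+\eta_i+iz_i)/\sqrt2\end{pmatrix},\qquad
\eta=\begin{pmatrix}\chi^+\\ (\chi+i\chi_a)/\sqrt2\end{pmatrix}.
$$

Only $\Phi_2$ couples to fermions (Type-I). We write $s_\theta=\sin\theta$, $c_\theta=\cos\theta$, $v_1=vc_\beta$, $v_2=vs_\beta$, $\eta_1=c_\alpha H-s_\alpha h$ and $\eta_2=s_\alpha H+c_\alpha h$. With $n_i=\Phi_i^\dagger\Phi_i$, $z=\Phi_1^\dagger\Phi_2$ and $\rho=\eta^\dagger\eta$, we take

$$
V=V_{12}+m_\eta^2\rho+\frac{\lambda_\eta}{2}\rho^2+\sum_{i=1,2}a_i\left[n_i\rho-(\mathrm{Re}\,\Phi_i^\dagger\eta)^2\right],\tag{1}
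$$

$$
V_{12}=m_{11}^2n_1+m_{22}^2n_2-2m_{12}^2\,\mathrm{Re}\,z+\frac{\lambda_1}{2}n_1^2+\frac{\lambda_2}{2}n_2^2+\lambda_3n_1n_2+\lambda_4|z|^2+\lambda_5\,\mathrm{Re}(z^2).
$$

Up to the normalization of $m_{ij}^2$, this is the potential of Ref. [10] with $\lambda_{ii\eta\eta}=a_i$ and $\lambda_{i\eta\eta i}=\lambda_{i\eta i\eta}=-a_i/2$. That work assumes for simplicity equal couplings of $\eta$ to $\Phi_1$ and $\Phi_2$ ("dark democracy"), which here means $a_1=a_2$. No symmetry of the model requires this.

Keeping only the CP-even active fields, the last term of Eq. (1) becomes

$$
\frac12\sum_i a_i(v_i+\eta_i)^2\left(\chi^+\chi^-+\frac12\chi_a^2\right).\tag{2}
$$

Hence the $h\chi\chi$ and $H\chi\chi$ couplings vanish, and

$$
m_\chi^2=m_\eta^2,\qquad m_{\chi^\pm}^2=m_{\chi_a}^2=m_\chi^2+\frac12\bar a v^2,\qquad \bar a=a_1c_\beta^2+a_2s_\beta^2 .\tag{3}
$$

As in Ref. [10], we use $v=246$, $m_h=125.09$, $m_W=80.39$, $m_Z=91.187$ and $m_t=171.4$ GeV, and $\alpha_{\rm em}=1/137.036$. The other inputs are in Tab. 1, where $M^2=m_{12}^2/(s_\beta c_\beta)$.

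| $m_H=m_{H^\pm}=M$ | $m_A$ | $\tan\beta$ | $c_{\beta-\alpha}$ | $m_\chi$ | $m_{\chi^\pm}=m_{\chi_a}$ | $\lambda_\eta$ |
|---|---|---|---|---|---|---|
| 270 | 210 | 5 | 0.08 | 136 | 138 | 2.5 |

**Table 1.** Common inputs. Masses are in GeV.

These give $v_1=48.24$ GeV, $v_2=241.22$ GeV, $s_\alpha=-0.11704$ and $c_\alpha=0.99313$. The standard 2HDM relations [15] then yield

$$
\lambda_1=\frac{m_H^2c_\alpha^2+m_h^2s_\alpha^2-M^2s_\beta^2}{v_1^2}=0.868,\qquad
\lambda_2=\frac{m_H^2s_\alpha^2+m_h^2c_\alpha^2-M^2c_\beta^2}{v_2^2}=0.234,
$$

$$
\lambda_3=\frac{M^2+(m_H^2-m_h^2)s_{2\alpha}/s_{2\beta}}{v^2}=0.633,\qquad
\lambda_5=-\lambda_4=\frac{M^2-m_A^2}{v^2}=0.476 .
$$

Equation (3) fixes $\bar a=0.0181$ and leaves one free parameter:

$$
\bar a\le a_1\le12,\qquad a_2=0.0188-0.04\,a_1 .\tag{4}
$$

We single out three points: **BPA** with $a_1=a_2=\bar a$, **BPB** with $a_1=8$, and **BPC** with $a_1=12$. BPA is democratic and lies inside the scan ranges of Ref. [10].

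### 2.2 Theoretical and Experimental Constraints

We begin with the theoretical constraints, which hold at tree level throughout the range (4).

- **Perturbativity.** Every quartic coupling is below $4\pi$ in modulus.

- **Unitarity.** The conditions of Ref. [16] require the following quantities to be below $8\pi=25.1$ in modulus. The first set consists of $\lambda_3+2\lambda_4\pm3\lambda_5$, $\lambda_3\pm\lambda_4$ and $\lambda_3\pm\lambda_5$, together with the same expressions for $(\lambda_3,\lambda_4,\lambda_5)\to(a_i,-a_i/2,-a_i/2)$. These are at most 18. The second set consists of the eigenvalues of

$$
X=\begin{pmatrix}3\lambda_\eta&\frac32a_1&\frac32a_2\\ \frac32a_1&3\lambda_1&2\lambda_3+\lambda_4\\ \frac32a_2&2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix},\qquad
Y_{4,5}=\begin{pmatrix}\lambda_\eta&-\frac12a_1&-\frac12a_2\\ -\frac12a_1&\lambda_1&\lambda_{4,5}\\ -\frac12a_2&\lambda_{4,5}&\lambda_2\end{pmatrix}.
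$$

  The absolute row sums of $Y_{4,5}$ are below 9. The upper $2\times2$ block of $X$ has norm at most 23.22, and the entries linking it to the third row add at most 1.06. Thus $\|X\|<24.3$.

- **Vacuum stability.** The electroweak vacuum is the global minimum of $V$, as we now show.

By the Cauchy-Schwarz inequality, each square bracket in Eq. (1) lies between 0 and $n_i\rho$. Set $x=n_2-v_2^2/2$. For $a_2<0$, Eq. (3) gives

$$
V\ge V_{12}+\left(m_{\chi^\pm}^2-\tfrac12a_1v_1^2\right)\rho+a_2x\rho+\tfrac12\lambda_\eta\rho^2 .
$$

The coefficient in parentheses exceeds $5000\ \mathrm{GeV}^2$. Dropping that term and completing the square in $\rho$, we obtain

$$
V\ge U\equiv V_{12}-\tfrac12\delta\,x^2,\qquad \delta=0.086>a_2^2/\lambda_\eta .\tag{5}
$$

For $a_2\ge0$, Eq. (5) is immediate. Since $V=U$ at the vacuum, it suffices to show that the vacuum minimizes $U$.

Now $U$ is itself a 2HDM potential, stationary at the same $v_{1,2}$. Its parameters differ from those of $V_{12}$ only in $\lambda_2'=\lambda_2-\delta=0.148$ and $m_{22}'^2$. We use two known results on the softly broken, CP-conserving 2HDM.

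1. The potential is bounded from below if $\lambda_{1,2}>0$ and both $\lambda_3$ and $\lambda_3+\lambda_4-|\lambda_5|$ exceed $-\sqrt{\lambda_1\lambda_2}$ [15].
2. In that case, a neutral CP-conserving local minimum is global if $D=m_{12}^2(m_{11}^2-k^2m_{22}^2)(\tan\beta-k)>0$, where $k=(\lambda_1/\lambda_2)^{1/4}$ [17].

The first applies to $U$ because $\lambda_3+\lambda_4-|\lambda_5|=-0.319>-0.358$. The vacuum is a local minimum of $U$, since $m_A$ and $m_{H^\pm}$ are unchanged and the CP-even mass matrix

$$
\begin{pmatrix}72116&-6655\\-6655&11428\end{pmatrix}\mathrm{GeV}^2
$$

is positive definite. Finally, with $\lambda_4+\lambda_5=0$, stationarity gives

$$
m_{11}^2=M^2s_\beta^2-\tfrac12(\lambda_1v_1^2+\lambda_3v_2^2)=5.07\times10^4\ \mathrm{GeV}^2,
$$

$$
m_{22}'^2=M^2c_\beta^2-\tfrac12(\lambda_2'v_2^2+\lambda_3v_1^2)=-2.2\times10^3\ \mathrm{GeV}^2 .
$$

As $m_{12}^2>0$ and $k=1.56<\tan\beta$, we have $D>0$, which completes the argument.

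This condition is stronger than the boundedness from below imposed in Ref. [10], whose four BPs do not meet it. Their vacuum energy is $-v^2(m_h^2s_{\beta-\alpha}^2+m_H^2c_{\beta-\alpha}^2)/8\approx-1.2\times10^8\ \mathrm{GeV}^4$. At $\Phi_{1,2}=0$ and $\rho=-m_\eta^2/\lambda_\eta$, the potential equals $-m_\eta^4/(2\lambda_\eta)$. For BP1 to BP4 this is $-2.5$, $-5.8$, $-106$ and $-8.1$ in units of $10^8\ \mathrm{GeV}^4$. Those points are therefore at most metastable at tree level.

Next come the precision, search and DM bounds.

- **Oblique parameters.** The inert contribution to $T$ vanishes for $m_{\chi_a}=m_{\chi^\pm}$. For $m_{H^\pm}=m_H$, the active one is proportional to $c_{\beta-\alpha}^2$ and is below 0.002 in modulus [14, 16]. Also, $S\simeq(12\pi)^{-1}\ln[(m_H^2+m_A^2)/(2m_{H^\pm}^2)]\simeq-0.006$. The fit used in Ref. [10] ($S=0.05\pm0.08$, $T=0.09\pm0.07$, correlation 0.92) gives $\chi^2_{ST}\simeq3.2<5.99$.

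- **LEP and flavor.** All new states are heavier than 135 GeV. At $m_{H^\pm}=270$ GeV, Type-I flavor bounds affect only $\tan\beta\lesssim3$ [18].

- **Inert scalar searches.** The 2 GeV splitting gives decay products too soft for the dilepton search of Ref. [19], and decays too fast for disappearing tracks.

- **Direct detection.** By Eq. (2), elastic scattering of $\chi$ off nuclei vanishes at tree level. The splitting forbids inelastic $Z$ exchange.

- **Relic density and indirect detection.** An $s$-wave estimate shows that $\chi$ is under-abundant, as follows.

Let $\phi$ be any of the four real inert fields. At rest, exchange graphs do not contribute to annihilation into transverse gauge bosons. The $\phi\phi\to W_T^+W_T^-$ amplitude is then $g^2K/2$, with

$$
K=1+\frac{v\,s_{\beta-\alpha}\,g_{h\phi\phi}}{s-m_h^2}+\frac{v\,c_{\beta-\alpha}\,g_{H\phi\phi}}{s-m_H^2}.
$$

For $\chi$, $K=1$. For the other fields $K\ge1$, because $s>m_H^2$, $g_{H\phi\phi}>0$, and the two numerators sum to $\bar av^2>0$ by Eq. (6) below. Hence $\sigma v_{\rm rel}\ge g^4\beta_W/(64\pi m_\phi^2)\simeq4.5\times10^{-25}\ \mathrm{cm^3/s}$, where $\beta_W$ is the $W$ velocity. In units of $10^{-25}\ \mathrm{cm^3/s}$, the $ZZ$ channel adds at least 3.4 for the neutral fields, and $\gamma\gamma$ adds 2.0 for the charged ones.

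The four thermal weights satisfy $\sum w_\phi^2\ge1/4$, so the effective coannihilation rate is at least $1.6\times10^{-25}\ \mathrm{cm^3/s}$. Comparing with the thermal value $2.2\times10^{-26}\ \mathrm{cm^3/s}$ [20], $\chi$ forms at most about 14% of the DM. Its present annihilation rate, rescaled by the square of this fraction, is $\lesssim1.6\times10^{-26}\ \mathrm{cm^3/s}$, below the limit of Ref. [21].

The LHC bounds on the active scalars depend on their widths, so we treat them in Section 3.2.

### 2.3 Trilinear Couplings Relevant for $hh$ Production

We define $\mathcal L\supset-\frac12g_{Hhh}Hh^2-\sum g_{\varphi S^+S^-}\,\varphi\,S^+S^-$, with $\varphi=h,H$ and $S^\pm=H^\pm,\chi^\pm$. Differentiating $V$ gives Tab. 2, where $\ell_1=\lambda_1s_\beta^2+\lambda_3c_\beta^2$ and $\ell_2=\lambda_2c_\beta^2+\lambda_3s_\beta^2$.

| Coupling | Expression | Value (GeV) |
|---|---|---|
| $Hhh$ | $c_{\beta-\alpha}[M^2+(2m_h^2+m_H^2-3M^2)s_{2\alpha}/s_{2\beta}]/v$ | 46.2 |
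| $HH^+H^-$ | $\ell_1v_1c_\alpha+\ell_2v_2s_\alpha$ | 23.7 |
| $hH^+H^-$ | $-\ell_1v_1s_\alpha+\ell_2v_2c_\alpha$ | 152.8 |
| $H\chi^+\chi^-$ | $a_1v_1c_\alpha+a_2v_2s_\alpha$ | $49.04\,a_1-0.53$ |
| $h\chi^+\chi^-$ | $-a_1v_1s_\alpha+a_2v_2c_\alpha$ | $4.51-3.94\,a_1$ |

**Table 2.** Trilinear couplings, for $\lambda_4+\lambda_5=0$.

The inert couplings can be rewritten as

$$
\begin{aligned}
g_{H\chi^+\chi^-}&=v\left[\bar a\,c_{\beta-\alpha}+(a_1-a_2)s_\beta c_\beta\,s_{\beta-\alpha}\right],\\
g_{h\chi^+\chi^-}&=v\left[\bar a\,s_{\beta-\alpha}-(a_1-a_2)s_\beta c_\beta\,c_{\beta-\alpha}\right].
\end{aligned}\tag{6}
$$

With dark democracy, the $H$ coupling is smaller than the $h$ coupling by a factor $\cot(\beta-\alpha)$. When $a_1-a_2$ dominates, this hierarchy is reversed: BPC has 588 GeV for $H$ and $-43$ GeV for $h$.

The reduced gauge and fermion couplings of $h$ are $\kappa_V^h=s_{\beta-\alpha}=0.997$ and $\kappa_f^h=c_\alpha/s_\beta=1.013$. Those of $H$ are $\kappa_V^H=0.08$ and $\kappa_f^H=s_\alpha/s_\beta=-0.1194$.

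## 3 Di-Higgs Production

### 3.1 The $\gamma\gamma\to hh$ Process near the $H$ Pole

The one-loop diphoton width of a CP-even scalar $\varphi$ is [22]

$$
\Gamma_{\gamma\gamma}=\frac{\alpha_{\rm em}^2m_\varphi^3}{256\pi^3v^2}|\mathcal A_\varphi|^2,\qquad
\mathcal A_\varphi=\kappa_V^\varphi A_1(\tau_W)+\frac43\kappa_f^\varphi A_{1/2}(\tau_t)+\frac{2v}{m_\varphi^2}\sum_Sg_{\varphi S^+S^-}F(\tau_S).\tag{7}
$$

Here $\tau_i=m_\varphi^2/(4m_i^2)$, light fermions are neglected, and

$$
A_1=-2-\frac3\tau-\frac{3(2\tau-1)f}{\tau^2},\qquad A_{1/2}=\frac{2[\tau+(\tau-1)f]}{\tau^2},\qquad F=\frac f\tau-1 .
$$

For $\tau\le1$, $f=\arcsin^2\sqrt\tau$. For $\tau>1$, $f=-\frac14\left[\ln\frac{1+b}{1-b}-i\pi\right]^2$ with $b=\sqrt{1-1/\tau}$.

The tree-level widths of $H$ are

$$
\Gamma_{hh}=\frac{g_{Hhh}^2\beta_h}{32\pi m_H},\qquad
\Gamma_{VV}=\frac{n_V\,c_{\beta-\alpha}^2m_H^3}{32\pi v^2}\sqrt{1-4y_V}\,(1-4y_V+12y_V^2),\tag{8}
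$$

with $\beta_h=\sqrt{1-4m_h^2/m_H^2}$, $y_V=m_V^2/m_H^2$, $n_W=2$ and $n_Z=1$.

The pole appears only for equal photon helicities. Up to a phase, its amplitude is

$$
\mathcal M_{\pm\pm}=\frac{\alpha_{\rm em}m_H^2}{4\pi v}\,\frac{\mathcal A_H\,g_{Hhh}}{s-m_H^2+im_H\Gamma_H}.
$$

Averaging over helicities and including the factor $1/2$ for identical bosons gives $\sigma=\beta_h|\mathcal M_{++}|^2/(64\pi s)$. Near the pole, Eqs. (7) and (8) turn this into

$$
\sigma_{\rm res}=\frac{8\pi\,\Gamma_{\gamma\gamma}\Gamma_{hh}}{(s-m_H^2)^2+m_H^2\Gamma_H^2}.
$$

The area $I$ and height $\sigma_0$ of the peak are therefore

$$
I=\int\sigma_{\rm res}\,d\sqrt s=\frac{4\pi^2\Gamma_{\gamma\gamma}\,\mathrm{BR}_{hh}}{m_H^2}=1.704\ \mathrm{fb}\times m_H\,|\mathcal A_H|^2\,\mathrm{BR}_{hh},\qquad \sigma_0=\frac{2I}{\pi\Gamma_H}.\tag{9}
$$

Both double for pure $J_z=0$ beams.

We now bound the effect of the remaining graphs, without assuming that they are small. Different helicities and partial waves add incoherently in the total cross section. Keeping only the $J=0$ wave, with $E=\sqrt s$, we have

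$$
\sigma(E)\ge\left|\sqrt{\sigma_0}\,L(E)+B\right|^2,\qquad L(E)=\frac{\Gamma_H/2}{E-m_H+i\Gamma_H/2},
$$

where $B$ collects all non-pole terms. The nearest one-loop singularity of $B$ is the $\chi^+\chi^-$ threshold, 6 GeV above the pole. As usual in a pole expansion, we treat $B$ as a complex constant on $|E-m_H|\le w/2$, with $w=2$ GeV.

On this interval, $\int|L|^2dE=\Gamma_H\vartheta$ and $\int L\,dE=-i\Gamma_H\vartheta$, where $\vartheta=\arctan(w/\Gamma_H)$. Minimizing over $B$ gives

$$
\int\sigma\,dE\ \ge\ \sigma_0\Gamma_H\vartheta-2\sqrt{\sigma_0}\,\Gamma_H\vartheta\,|B|+w|B|^2\ \ge\ I\,\frac{2\vartheta}{\pi}\left(1-\frac{\Gamma_H\vartheta}{w}\right).\tag{10}
$$

For the width $\Gamma_H\le66.1$ MeV found below, the right-hand side exceeds $0.92\,I$. Since $\sigma\ge0$, the same bound holds on any wider window.

Moreover, the values of $L$ at $E=m_H\pm\Gamma_H/2$ differ by 1. The maximum of $\sigma$ is thus at least $\sigma_0/4$ for every $B$. A continuum of SM size, $|B|^2\lesssim1$ fb, changes the peak heights below by less than 6%.

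### 3.2 I(1+2)HDM Results

**Widths.** Equation (8) gives $\Gamma_{hh}=29.6$ MeV, $\Gamma_{WW}=24.6$ MeV and $\Gamma_{ZZ}=10.7$ MeV. All inert final states are closed, because $2m_\chi>m_H$. Fermion and gluon channels contribute $(\kappa_f^H)^2$ times about 10 MeV. Together with $\gamma\gamma$ and $Z\gamma$, they add at most about 0.2 MeV.

The remaining channel is $H\to AZ^*$. With $d=m_H-m_A=60$ GeV,

$$
\Gamma_{AZ^*}=\frac{s_{\beta-\alpha}^2m_Z\Gamma_Z}{2\pi^2v^2}\int_0^{d^2}\frac{p^3\,dq^2}{(m_Z^2-q^2)^2},
$$

where the momentum of $A$ obeys $p\le\frac89\sqrt{d^2-q^2}$. By convexity, $(1-q^2/m_Z^2)^{-2}\le1+2.11\,q^2/d^2$. Integrating gives $\Gamma_{AZ^*}<1.0$ MeV. Using these upper values, which can only lower our rates, we take

$$
\Gamma_H=66.1\ \mathrm{MeV},\qquad \mathrm{BR}_{hh}=0.448 .
$$

**Diphoton amplitude.** The terms of Eq. (7) are listed in Tab. 3.

| Loop | $\tau$ | Loop function | Contribution to $\mathcal A_H$ |
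|---|---|---|---|
| $W^\pm$ | 2.820 | $A_1=-5.234-6.093\,i$ | $-0.419-0.487\,i$ |
| $t$ | 0.620 | $A_{1/2}=1.601$ | $-0.255$ |
| $H^\pm$ | 0.250 | $F=0.0966$ | $0.015$ |
| $\chi^\pm$ | 0.957 | $F=0.9381$ | $0.3105\,a_1-0.003$ |

**Table 3.** Contributions to the $H\gamma\gamma$ amplitude.

Inserting their sum into Eq. (9) gives our main result, valid over the range (4):

$$
\boxed{\,I=206\left[(0.3105\,a_1-0.661)^2+0.238\right]\mathrm{fb\ GeV},\qquad \sigma_0=\frac{9.63\,I}{\mathrm{GeV}}\,}\tag{11}
$$

**Cross sections.** The peak is much narrower than any photon spectrum, so the observable rate is set by $I$. We therefore also quote the average $\bar\sigma_\Delta=I/\Delta$ over a window of full width $\Delta$ centered on $m_H$. For the enhancement $R$, we divide by 0.5 fb, the SM maximum over all energies [6]. This is conservative, since that maximum lies above the $t\bar t$ threshold [10].

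| | BPA | BPB | BPC |
|---|---|---|---|
| $a_1$ | 0.018 | 8 | 12 |
| $\Gamma_{\gamma\gamma}$ (keV) | 1.46 | 7.77 | 21.0 |
| $I$ (fb GeV) | 138 | 733 | 1984 |
| $\sigma_0$ (pb) | 1.3 | 7.1 | 19 |
| $R$ at the peak | $\gtrsim2.6\times10^3$ | $\gtrsim1.4\times10^4$ | $\gtrsim3.8\times10^4$ |
| $\bar\sigma_\Delta$ (fb), $\Delta=0.02\,m_H$ | 25 | 136 | 367 |
| $\bar\sigma_\Delta$ (fb), $\Delta=0.1\,m_H$ | 5.1 | 27 | 73 |
| $R$ for $\Delta=0.1\,m_H$ | $\gtrsim10$ | $\gtrsim54$ | $\gtrsim146$ |

**Table 4.** Leading Order (LO) resonant rates for unpolarized photons.

At the partonic level, where the 12.77 fb of Ref. [10] is quoted, BPA is larger by a factor of 100 and BPC by a factor of 1500. Both also exceed the pre-LHC 2HDM values of Ref. [8].

After averaging over a 10% window, the inert loop becomes essential. It multiplies the BPA rate by 14, so that the BPC *average* is almost six times the *maximum* of Ref. [10]. This gain requires beams tuned near $m_H$, and we claim none for a very broad photon spectrum. The 10% average also stays below the 0.2 pb of Ref. [8], which was not subject to LHC constraints.

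**Role of the inert doublet.** An active $H^\pm$ at 138 GeV would open $H\to W^\pm H^\mp$, with width $s_{\beta-\alpha}^2p^3/(\pi v^2)=2.4$ GeV for $p=77.6$ GeV. This would reduce $\mathrm{BR}_{hh}$ to 1.2%. Closing that channel requires $m_{H^\pm}\ge m_H-m_W$, and hence $F\le0.239$. The $\mathbf Z_2$ symmetry forbids $H\to W^\pm\chi^\mp$, which lets us use $F=0.938$. At equal trilinear coupling, this is a factor of 15 in the squared loop.

**Higher orders.** The inert loops also change the residue of the $H$ propagator, an effect that grows near threshold. Write $\sin\theta=\sqrt s/(2m_{\chi^\pm})$. Up to a constant, the $\chi^\pm$ and $\chi_a$ loops add $\frac32(g_{H\chi^+\chi^-}^2/16\pi^2)(-2\theta\cot\theta)$ to the inverse propagator. Differentiating at the pole, where $\theta=1.362$, gives

$$
Z^{-1}=1+\frac{3g_{H\chi^+\chi^-}^2}{32\pi^2m_H^2}\left(\frac{2\theta}{\sin2\theta}-1\right).
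$$

Resumming this term leaves $\sigma_0$ unchanged and multiplies the width and area by $Z$. We find $Z=0.897$ for BPB and $0.795$ for BPC. Including both $Z$ and the worst interference allowed by Eq. (10), BPC retains $\bar\sigma_\Delta\ge53$ fb and $R\gtrsim100$ in the 10% window.

We have not computed the vertex corrections, which may be of similar size for BPC, where $a_1$ is close to $4\pi$. BPA has no large active-inert coupling.

**LHC constraints.** The rates of the active scalars barely depend on $a_1$, because none of $H$, $A$ and $H^\pm$ can decay to inert states.

- **The state $h$.** Equation (7) gives $\mathcal A_h=-6.34$, $-6.42$ and $-6.46$ for BPA, BPB and BPC, against $-6.49$ in the SM. Its couplings to $W$, $Z$, fermions, gluons and photons are thus within 2.5% of their SM values, a deviation smaller than the uncertainties in Ref. [23].

- **Resonant $hh$ searches.** The gluon-fusion rate is proportional to $(\kappa_f^H)^2\,\mathrm{BR}_{hh}=0.0064$. With an SM-like cross section of 11 pb [24], this is about 70 fb. For the Type-I point with $\tan\beta=10$, $c_{\beta-\alpha}=-0.1$ and $M=m_H$, the ATLAS exclusion begins at $m_H=270$ GeV [25]. There, Eq. (8) gives $(\kappa_f^H)^2\,\mathrm{BR}_{hh}=0.031$, about five times our value.

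- **Other channels.** We find about 26 fb for $gg\to H\to ZZ$ and at most 0.05 fb for $gg\to H\to\gamma\gamma$. The state $A$ lies below the $Zh$ threshold. Rescaling the SM-like rate by the top-loop factors gives $\sigma(gg\to A)\approx1.6$ pb. With standard widths [22], this corresponds to $\lesssim90$ fb in $\tau\tau$ and $\lesssim2$ fb in $\gamma\gamma$ before acceptance cuts. The limits at these masses are roughly 0.1 pb for $ZZ$, a few tenths of a pb for $\tau\tau$ and a few fb for fiducial $\gamma\gamma$ [26].

These collider checks, like the relic-density one, are channel-by-channel estimates and not a global fit. If a limit tightens, one can raise $\tan\beta$ at fixed $a_1$ and $c_{\beta-\alpha}\tan\beta$. The LHC rates and $I$ then both fall roughly as $\cot^2\beta$.

## 4 Summary

We have shown that $\gamma\gamma\to hh$ in the I(1+2)HDM Type-I can be enhanced well beyond the factor $\approx50$ found in Ref. [10]. Within the assumptions of that analysis, a narrow $H$ resonance already gives a partonic peak of 1.3 pb. Without dark democracy, an inert charged scalar just above $m_H/2$ raises the LO peak to 19 pb, more than four orders of magnitude above the SM. The average over a 10% energy window is then 73 fb, or at least 53 fb after the propagator correction and the worst continuum interference.

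The points satisfy perturbativity and unitarity, and their tree-level vacuum is absolutely stable, unlike that of the earlier BPs. They keep $h$ SM-like and pass our estimates of the DM and LHC bounds. A global fit and the two-loop corrections at large $a_1$ remain to be done. The resonance measures only the product $g_{H\chi^+\chi^-}F(\tau_{\chi^\pm})$, so it does not replace a threshold determination of $m_{\chi^\pm}$. It does lie close to the energy already proposed for measuring the $hhh$ coupling at a photon collider.
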